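\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Tt}{{\mathbb{T}}}
\newcommand{\Rr}{{\mathbb{R}}}
\newcommand{\Cc}{{\mathcal{C}}}
\newcommand{\Ii}{{\mathcal{I}}}
\newcommand{\Ll}{{\mathcal{L}}}
\newcommand{\af}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}

\newtheorem{teo}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Assumption}{A}

\begin{document}

\title{A short existence proof for time-dependent subquadratic mean-field games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Gomes, Pimentel and S\'anchez-Morgado on classical solutions of time-dependent mean-field games with coupling $m^\af$ and a Hamiltonian of growth $\ga<2$. The usual first and second order estimates are combined with Duhamel's formula on a single time scale, chosen in terms of the Lipschitz constant of the value function. The proof works in dimension $d>2$ whenever $d\af/(\af+1)<\ga/(\ga-1)$. This range contains the original one and is larger than the one later obtained by Cirant and Goffi.
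\end{abstract}

\section{Introduction}

Mean-field games, introduced in \cite{HMC,LL1,LL2}, describe equilibria in large populations of identical rational agents. With a local power coupling, the value function $u$ and the density $m$ of the agents solve
\begin{equation}\label{mfg}
\begin{cases}
-u_t+H(x,Du)=\Delta u+m^\af\\
m_t-\div(D_pH(x,Du)\,m)=\Delta m
\end{cases}
\end{equation}
in $Q=\Tt^d\times[0,T]$, where $\Tt^d=\Rr^d/\mathbb{Z}^d$, together with the initial-terminal conditions
\begin{equation}\label{itc}
u(x,T)=u_T(x),\qquad m(x,0)=m_0(x).
\end{equation}
Throughout, $d>2$, $\af>0$, and $H$ grows at most like $|p|^\ga$ with $1<\ga<2$. We write $\ga'=\ga/(\ga-1)$, so that $\ga'>2$.

Weak solutions of \eqref{mfg}-\eqref{itc} exist in great generality \cite{LL1,Por}, but their regularity is only partly understood. For purely quadratic Hamiltonians, smoothness follows from the Hopf-Cole transformation \cite{CLLP}. Lions \cite{Lions} obtained classical solutions when $\af<\frac{2}{d-2}$, and for every $\af$ when $\ga<1+\frac1{d+1}$. For $1+\frac1{d+1}<\ga<2$, Gomes, Pimentel and S\'anchez-Morgado \cite[Theorem 1.1]{GPS} reached an implicitly defined exponent $\af_{\ga,d}>\frac2{d-2}$. Their proof uses iterated $L^p$ estimates for the Fokker-Planck equation, Gagliardo-Nirenberg interpolation, the adjoint method, and a computer algebra verification. Cirant and Goffi \cite[Theorem 1.4]{CG} then developed a maximal $L^q$-regularity theory for Hamilton-Jacobi equations. For the same $\ga$, and under two-sided growth conditions on $H$, they deduced existence for
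\begin{equation}\label{cg}
\af<\frac{d\,\ga'}{(d-2)(d+2-\ga')}.
\end{equation}
The survey \cite{Gof} records this as the best available range.

Our aim is to prove the theorem of \cite{GPS} by elementary means. Assumptions A\ref{agrowth}-A\ref{aalpha} below are listed in Section \ref{ma}, where we also check that they follow from those of \cite{GPS}. The last of them is
\[
\frac{d\af}{\af+1}<\ga'.
\]

\begin{teo}\label{main}
Under A\ref{agrowth}-A\ref{aalpha}, problem \eqref{mfg}-\eqref{itc} has a solution $u,m\in C^\infty(Q)$ with $m>0$.
\end{teo}

Thus every $\af>0$ is allowed if $\ga\le\frac d{d-1}$, and otherwise the condition is $\af<\frac{\ga'}{d-\ga'}$. This improves on \eqref{cg}, because $(d-2)(d+2-\ga')-d(d-\ga')=2(\ga'-2)>0$. For example, if $d=3$ and $\ga=\frac32$, then \eqref{cg} requires $\af<\frac92$, whereas Theorem \ref{main} imposes no restriction.

By a \emph{smooth solution} we mean one as in Theorem \ref{main}. Existence follows from the Leray-Schauder theorem and the next a priori bound.

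\begin{teo}\label{apriori}
Under A\ref{agrowth}-A\ref{aalpha}, every smooth solution of \eqref{mfg}-\eqref{itc} satisfies
\[
\|u\|_{L^\infty(Q)}+\|Du\|_{L^\infty(Q)}+\|m\|_{L^\infty(Q)}\le C,
\]
where $C$ depends only on $d,T,\af,\ga$ and the constants $c_0,C_0$ in the assumptions.
\end{teo}

The idea is as follows. Let $K=1+\|Du\|_{L^\infty(Q)}$. On time intervals of length $\tau=\ep K^{-2(\ga-1)}$, with $\ep$ small, the terms containing $H$ and $D_pH$ are small perturbations of the heat equation in the supremum norm. For a suitable $s<\ga'$, Duhamel's formula then gives, in turn,
\[
m^\af\le C\tau^{-s/2},\qquad |u|\le C\tau^{1-s/2},\qquad K\le C\tau^{(1-s)/2}.
\]
The last right-hand side is a power of $K$ less than one, so $K$ is bounded.

Several ingredients are known. The first and second order estimates go back to \cite{LL1,LL2,Lions}; see also \cite[Sections 4--6]{GPS}. Bounding $u$ from above by the heat potential of $m^\af$ is an idea from \cite[Section 8]{GPS}. Controlling the gradient by interpolation against $\|u\|_{L^\infty}$ is in the spirit of \cite{AC}. Our choice of $\tau$ is a quantitative counterpart of the blow-up arguments used for focusing couplings in \cite{Cir,CT}, and the exponent $\frac{\ga'}{d-\ga'}$ appears in \cite{Cir} for stationary problems. The contribution here is to run all the estimates in the supremum norm at the one scale $\tau$. No regularization of the coupling, maximal $L^q$-regularity or adjoint method is then needed.

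The assumptions are discussed in Section \ref{ma}, and the integral estimates are proved in Section \ref{ie}. Sections \ref{fp}, \ref{hj} and \ref{lip} establish the three bounds above, and hence Theorem \ref{apriori}. Theorem \ref{main} is proved in Section \ref{ex}.

\section{Main assumptions}\label{ma}

\subsection{Assumptions}

Let $c_0,C_0$ be positive constants. The conditions on $H$ are required for all $(x,p)\in\Tt^d\times\Rr^d$.

\begin{Assumption}\label{agrowth}
$H$ is smooth, $0\le H\le C_0(1+|p|)^\ga$ and $|D_pH|\le C_0(1+|p|)^{\ga-1}$.
\end{Assumption}

\begin{Assumption}\label{alag}
$D_pH\cdot p-H\ge c_0H-C_0$.
\end{Assumption}

\begin{Assumption}\label{asecond}
For every symmetric matrix $S$,
\[
\Delta_xH+2\tr(D^2_{px}H\,S)+\tr(D^2_{pp}H\,S^2)\ge-C_0(1+H).
\]
\end{Assumption}

\begin{Assumption}\label{adata}
$u_T,m_0\in C^\infty(\Tt^d)$, $m_0>0$, and $\|u_T\|_{C^2}+\|m_0\|_{C^2}\le C_0$.
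\end{Assumption}

\begin{Assumption}\label{aalpha}
$\dfrac{d\af}{\af+1}<\ga'$.
\end{Assumption}

We do not normalize the mass of $m_0$. This has the following advantage.

\begin{Remark}\label{scal}
If $(H,u_T,m_0)$ satisfies A\ref{agrowth}-A\ref{adata}, then so does $(\sigma H,\sigma u_T,\sigma m_0)$ for every $0<\sigma\le1$, with the same constants.
\end{Remark}

\subsection{Comparison with the original assumptions}

This subsection shows that Theorem \ref{main} contains \cite[Theorem 1.1]{GPS}. It is not used in the later proofs.

Our A\ref{agrowth} follows from assumptions 1, 7 and 8 of \cite{GPS}, our A\ref{alag} is their assumption 3, and our A\ref{adata} follows from their assumptions 1 and 6. Their assumption 5 includes $|D^2_{xx}H|\le CH+C$ and
\[
\tr(D^2_{px}H\,M)\le\delta\tr(D^2_{pp}H\,M^2)+C_\delta H
\]
for symmetric $M$ and $\delta>0$. Taking $M=-S$ and $\delta=\frac12$ gives A\ref{asecond}.

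It remains to consider the condition $\af<\af_{\ga,d}$. By the definition of $\af_{\ga,d}$ in \cite[Lemma 2.1]{GPS}, for such $\af$ a system of constraints from Section 10 of that paper is solvable. We need only some of these constraints. After eliminating the parameters called $F$ and $G$ there, they say that there are
\[
1\le\beta_0<\tfrac d{d-2},\qquad \upsilon,\lam,\zeta\in[0,1],\qquad\theta>1,\qquad p>\tfrac d2,\qquad a,b,r>0
\]
such that
\begin{gather}
\frac1a=\frac{1-\upsilon}{\af+1},\qquad
\frac1b=\frac{(1-\upsilon)(d-2)}{d(\af+1)}+\frac{\upsilon}{\theta\beta_0},\label{c1}\\
\frac{\ga'}{2r}=\lam+(1-\lam)\frac\af a,\qquad
\frac{\ga'}{2p}=\lam+(1-\lam)\frac\af b,\label{c2}\\
r=\frac{p(d(\theta-1)+2)}{2p-d},\qquad
\frac{(1-\lam)(2+\ga\zeta)}{\ga'}\,\frac{r\upsilon\af}{\theta\beta_0}<1.\label{c3}
\end{gather}

\begin{Lemma}
If \eqref{c1}-\eqref{c3} have such a solution, then A\ref{aalpha} holds.
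\end{Lemma}

\begin{proof}
Let $s_0=\frac{d\af}{\af+1}$ and $y=\frac{d\upsilon\af}{\theta\beta_0}$. Since $\ga'>2$, we may assume $s_0>2$. Then $\af+1>\frac d{d-2}>\beta_0$, so $\theta y\ge\upsilon s_0$. By \eqref{c1}, $\frac{2\af}a+\frac{d\af}b=(1-\upsilon)s_0+y$. By \eqref{c3},
\[
1=\frac1r+\frac d{2p}+(\theta-1)\frac d{2r}
\qquad\text{and}\qquad\frac{d\ga'}{2r}>(1-\lam)y.
\]
Multiplying the identity by $\ga'$ and using \eqref{c2}, we get
\[
\ga'>\lam(d+2)+(1-\lam)\big[(1-\upsilon)s_0+\theta y\big]\ge\lam(d+2)+(1-\lam)s_0\ge s_0.\qedhere
\]
\end{proof}

\begin{Remark}
The explicit lower bound for $\af_{\ga,d}$ in \cite[Lemma 2.1]{GPS} can also be compared directly. With $A=\ga(4-\ga)$ and $B=4+2\ga-\ga^2$, it equals
\[
\frac2{d-2}\Big(1+\frac{dB}{dB-2A}\,\frac{2-\ga}{A}\,(\ga'-2)\Big).
\]
As $3<A<B$, this is less than $\frac2{d-2}+\frac{d(\ga'-2)}{(d-2)^2}$. If $\ga'<d$, the latter is less than $\frac2{d-2}+\frac{d(\ga'-2)}{(d-2)(d-\ga')}=\frac{\ga'}{d-\ga'}$.
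\end{Remark}

\section{First and second order estimates}\label{ie}

In Sections \ref{ie}-\ref{lip} we assume A\ref{agrowth}-A\ref{aalpha}, and $(u,m)$ is a smooth solution of \eqref{mfg}-\eqref{itc}. The letter $C$ denotes constants that depend only on $d,T,\af,\ga,c_0,C_0$. The function $H$ and its derivatives are evaluated at $(x,Du)$. We write $u(t)=u(\cdot,t)$, and $\|\cdot\|_\infty$ is the supremum norm over the whole domain of a function.

\begin{Proposition}\label{pint}
We have $u\ge-C$, and the function $\phi(t)=\|m^{\af+1}(t)\|_{L^{d/(d-2)}(\Tt^d)}$ satisfies
\[
\int_0^T\phi(t)\,dt\le C.
\]
\end{Proposition}

\begin{proof}
Since $m^\af\ge0$ and $H(x,0)\le C_0$, the maximum principle gives $u\ge\min u_T-C_0T$. Integrating the first equation over $Q$ and using $H\ge0$, we have $\int_{\Tt^d}u(0)\le C+\int_Qm^\af$. Together with the lower bound, this yields
\begin{equation}\label{ul1}
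\|u(0)\|_{L^1(\Tt^d)}\le C+\int_Qm^\af.
\end{equation}
Let $\Ll w=-w_t-\Delta w+D_pH\cdot Dw$. By the second equation, every smooth $w$ satisfies
\begin{equation}\label{dual}
\int_Qm\,\Ll w=\int_{\Tt^d}w(0)\,m_0-\int_{\Tt^d}w(T)\,m(T).
\end{equation}
Moreover, $\int_{\Tt^d}m(t)=\int_{\Tt^d}m_0\le C$ for all $t$.

First take $w=u$. By A\ref{alag}, $\Ll u\ge m^\af+c_0H-C_0$. Hence \eqref{dual}, \eqref{ul1} and Young's inequality give
\[
\int_Q\big(m^{\af+1}+c_0Hm\big)\le C+C\int_Qm^\af\le C+\frac12\int_Qm^{\af+1}.
\]
Therefore $\int_Qm^{\af+1}$, $\int_QHm$ and $\|u(0)\|_{L^1(\Tt^d)}$ are bounded by $C$.

Next take $w=\Delta u$. Applying $\Delta$ to the first equation and using A\ref{asecond} with $S=D^2u$, we find $\Ll(\Delta u)\le\Delta(m^\af)+C_0(1+H)$. Hence \eqref{dual} and integration by parts give
\[
\af\int_Qm^{\af-1}|Dm|^2\le C_0\int_Q(1+H)m+\int_{\Tt^d}m(T)\,\Delta u_T-\int_{\Tt^d}u(0)\,\Delta m_0\le C.
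\]
Thus $m^{(\af+1)/2}$ is bounded in $L^2(0,T;H^1(\Tt^d))$, and the Sobolev embedding $H^1(\Tt^d)\subset L^{2d/(d-2)}(\Tt^d)$ completes the proof.
\end{proof}

\section{Upper bound for the Fokker-Planck equation}\label{fp}

Let $P_r=e^{r\Delta}$ be the heat semigroup on $\Tt^d$. Its kernel is a probability density. For $0<r\le T$ the kernel is bounded by $Cr^{-d/2}$, so its $L^{d/2}$ norm is at most $Cr^{1-d/2}$, and its gradient has $L^1$ norm at most $Cr^{-1/2}$. Consequently,
\begin{equation}\label{heat}
\|DP_rf\|_\infty\le Cr^{-1/2}\|f\|_\infty,\qquad
P_r\big(m^{\af+1}(t)\big)\le Cr^{1-d/2}\phi(t).
\end{equation}

By A\ref{aalpha} and $\ga'>2$, we can fix $s$, depending only on $d,\af,\ga$, with
\begin{equation}\label{defs}
\max\Big\{2,\frac{d\af}{\af+1}\Big\}<s<\ga'.
\end{equation}
For $0<\ep\le\min\{1,T\}$, to be chosen later, set
\[
K=1+\|Du\|_\infty,\qquad\tau=\ep K^{-2(\ga-1)}.
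\]
Then $\tau\le\min\{1,T\}$, and A\ref{agrowth} gives
\begin{equation}\label{small}
\sqrt\tau\,\|D_pH\|_\infty\le C_0\sqrt\ep,\qquad\sqrt\tau\,\|H\|_\infty\le C_0\sqrt\ep\,K.
\end{equation}
The constants $C$ below do not depend on $\ep$.

\begin{Lemma}\label{lm}
There is $\ep_0\in(0,\min\{1,T\}]$, depending only on $d,T,C_0$, such that $\|m\|_\infty^\af\le C\tau^{-s/2}$ whenever $\ep\le\ep_0$.
\end{Lemma}

\begin{proof}
Fix $t\in[0,T]$. For $0\le t_0\le t$, Duhamel's formula reads
\[
m(t)=P_{t-t_0}m(t_0)+\int_{t_0}^t\div P_{t-r}\big((m\,D_pH)(r)\big)\,dr.
\]
If $t-t_0\le\tau$, the integral is at most $C_1\sqrt\ep\,\|m\|_\infty$ by \eqref{heat} and \eqref{small}, with $C_1=C_1(d,T,C_0)$. We choose $\ep_0$ so that $C_1\sqrt{\ep_0}\le\frac12$.

If $t\le\tau$, take $t_0=0$; the first term is then at most $C_0$. If $t>\tau$, Proposition \ref{pint} provides $t_0\in[t-\tau,t-\frac\tau2]$ with $\phi(t_0)\le C/\tau$. By Jensen's inequality and \eqref{heat},
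\[
\big(P_{t-t_0}m(t_0)\big)^{\af+1}\le P_{t-t_0}\big(m^{\af+1}(t_0)\big)\le C\tau^{-d/2}.
\]
In both cases $m(t)\le C\tau^{-\frac d{2(\af+1)}}+\frac12\|m\|_\infty$. Take the supremum over $Q$, absorb the last term, and use \eqref{defs} and $\tau\le1$.
\end{proof}

\section{Upper bound for the Hamilton-Jacobi equation}\label{hj}

For $0\le t\le t_1\le T$, Duhamel's formula for the first equation is
\begin{equation}\label{duh}
u(t)=P_{t_1-t}u(t_1)+\int_0^{t_1-t}P_r\big((m^\af-H)(t+r)\big)\,dr.
\end{equation}

\begin{Lemma}\label{lu}
If $\ep\le\ep_0$, then $\|u\|_\infty\le C\tau^{1-s/2}$.
\end{Lemma}

\begin{proof}
Since $u\ge-C$ and $\tau^{1-s/2}\ge1$, only an upper bound is needed. Taking $t_1=T$ in \eqref{duh} and using $H\ge0$, we get
\[
u(t)\le C_0+\int_0^{T-t}P_r\big(m^\af(t+r)\big)\,dr.
\]
By Lemma \ref{lm}, the times $r\le\tau$ contribute at most $C\tau^{1-s/2}$. For $r>\tau$, use the inequality $m^\af\le\lam^\af+m^{\af+1}/\lam$ with $\lam=r^{-s/(2\af)}$. By \eqref{heat},
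\[
P_r\big(m^\af(t+r)\big)\le r^{-s/2}+Cr^{\frac s{2\af}+1-\frac d2}\phi(t+r)
\le r^{-s/2}+C\tau^{1-s/2}\phi(t+r).
\]
In the last step we used $\frac s\af-d\ge-s$ and $s>2$, which follow from \eqref{defs}, and $\tau<r\le T$. Because $s>2$ and $\int_0^T\phi\le C$, these times also contribute at most $C\tau^{1-s/2}$.
\end{proof}

\section{Lipschitz regularity}\label{lip}

\begin{proof}[Proof of Theorem \ref{apriori}]
Let $\ep\le\ep_0$, and differentiate \eqref{duh} in $x$ with $t_1=\min\{t+\tau,T\}$. The gradient of the first term is at most $\|Du_T\|_\infty$ if $t_1=T$, and at most $C\tau^{-1/2}\|u\|_\infty$ otherwise. Estimating the integral by \eqref{heat}, we obtain
\[
K\le C+C\tau^{-1/2}\|u\|_\infty+C\sqrt\tau\,\big(\|m\|_\infty^\af+\|H\|_\infty\big).
\]
By Lemmas \ref{lm} and \ref{lu} and \eqref{small},
\[
K\le C\tau^{(1-s)/2}+C\sqrt\ep\,K.
\]
Now fix $\ep\le\ep_0$ so that the last coefficient $C\sqrt\ep$ is at most $\frac12$. This choice does not depend on the solution, and the definition of $\tau$ gives
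\[
K\le CK^{(\ga-1)(s-1)}.
\]
Since $(\ga-1)(s-1)<(\ga-1)(\ga'-1)=1$, we conclude that $K\le C$. Then $\tau\ge1/C$, and Lemmas \ref{lm} and \ref{lu} bound $m$ and $u$.
\end{proof}

\section{Existence of solutions}\label{ex}

We use two textbook results. The first is the Leray-Schauder theorem \cite[Theorem 11.6]{GT}. Let $X$ be a Banach space, and let $\Phi:X\times[0,1]\to X$ be continuous and compact, with $\Phi(\cdot,0)=0$. If the set of all solutions of $z=\Phi(z,\sigma)$, $0\le\sigma\le1$, is bounded, then $\Phi(\cdot,1)$ has a fixed point.

The second is the H\"older theory of the heat equation; see \cite[Chapter IV]{LSU} and \cite[Section 5.1]{Lun}. For non-integer $a>0$, let $\Cc^a=C^{a,a/2}(Q)$ be the parabolic H\"older space, so that $D$ maps $\Cc^{a+1}$ to $\Cc^a$. The heat potentials
\[
\Ii f(t)=\int_0^tP_{t-r}f(r)\,dr,\qquad\Ii^*f(t)=\int_t^TP_{r-t}f(r)\,dr
\]
are bounded operators from $C(Q)$ to $\Cc^{3/2}$ and from $\Cc^a$ to $\Cc^{a+2}$. For $f\in\Cc^a$ they solve $(\partial_t-\Delta)\Ii f=f$ and $(-\partial_t-\Delta)\Ii^*f=f$.

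\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be the space of pairs $(v,\mu)$ with $v,Dv,\mu\in C(Q)$, normed by $\|v\|_\infty+\|Dv\|_\infty+\|\mu\|_\infty$. Define $\Phi(v,\mu,\sigma)=(u,m)$ by setting, in this order,
\begin{align*}
m&=\sigma P_tm_0+\sigma\div\Ii\big(\mu\,D_pH(x,Dv)\big),\\
u&=\sigma P_{T-t}u_T+\Ii^*\big(|m|^\af-\sigma H(x,Dv)\big).
\end{align*}
The map $\Phi$ is continuous from $X\times[0,1]$ to $\Cc^{3/2}\times\Cc^{1/2}$ and is bounded on bounded sets. By the Arzel\`a-Ascoli theorem, it is compact as a map into $X$. It vanishes for $\sigma=0$.

Suppose $(u,m)=\Phi(u,m,\sigma)$ with $0<\sigma\le1$. The two formulas show that, for non-integer $b>0$:
\begin{enumerate}
\item[(i)] if $Du,m\in\Cc^b$, then $m\in\Cc^{b+1}$;
\item[(ii)] if $Du,|m|^\af\in\Cc^b$, then $u\in\Cc^{b+2}$.
\end{enumerate}
To begin with, $Du,m,|m|^\af\in\Cc^a$ for $a=\frac12\min\{1,\af\}$. Applying (ii) once and (i) twice gives $u,m\in\Cc^{a+2}$. In particular, $m$ is a classical solution of
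\[
m_t-\Delta m-\sigma D_pH\cdot Dm-\sigma\div\big(D_pH(x,Du)\big)\,m=0,\qquad m(0)=\sigma m_0.
\]
This linear equation has bounded coefficients, so $\min_Qm>0$ by the maximum principle. Hence $|m|^\af=m^\af$ is as regular as $m$, and iterating (i) and (ii) gives $u,m\in C^\infty(Q)$.

Thus $(u,m)$ is a smooth solution of \eqref{mfg}-\eqref{itc} with data $(\sigma H,\sigma u_T,\sigma m_0)$. By Remark \ref{scal} and Theorem \ref{apriori}, its norm in $X$ is bounded independently of $\sigma$. The Leray-Schauder theorem now provides a fixed point for $\sigma=1$, and we have just shown that it is a smooth solution of \eqref{mfg}-\eqref{itc}.
\end{proof}

\begin{thebibliography}{CLLP12}

\bibitem[AC78]{AC}
H. Amann and M. G. Crandall.
On some existence theorems for semi-linear elliptic equations.
\emph{Indiana Univ. Math. J.}, 27:779--790, 1978.

\bibitem[CLLP12]{CLLP}
P. Cardaliaguet, J.-M. Lasry, P.-L. Lions, and A. Porretta.
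Long time average of mean field games.
\emph{Netw. Heterog. Media}, 7:279--301, 2012.

\bibitem[Cir16]{Cir}
M. Cirant.
Stationary focusing mean-field games.
\emph{Comm. Partial Differential Equations}, 41:1324--1346, 2016.

\bibitem[CG21]{CG}
M. Cirant and A. Goffi.
Maximal $L^q$-regularity for parabolic Hamilton-Jacobi equations and applications to mean field games.
\emph{Ann. PDE}, 7, 2021. arXiv:2007.14873.

\bibitem[CT19]{CT}
M. Cirant and D. Tonon.
Time-dependent focusing mean-field games: the sub-critical case.
\emph{J. Dynam. Differential Equations}, 31:49--79, 2019.

\bibitem[GT01]{GT}
D. Gilbarg and N. S. Trudinger.
\emph{Elliptic Partial Differential Equations of Second Order}.
Springer, 2001.

\bibitem[Gof26]{Gof}
A. Goffi.
Quantitative maximal $L^2$-regularity for viscous Hamilton-Jacobi PDEs in 2D and mean field games.
arXiv:2603.09515, 2026.

\bibitem[GPS15]{GPS}
D. A. Gomes, E. Pimentel, and H. S\'anchez-Morgado.
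Time-dependent mean-field games in the subquadratic case.
\emph{Comm. Partial Differential Equations}, 40:40--76, 2015.
Numbering refers to the arXiv version, first posted in October 2013.

\bibitem[HMC06]{HMC}
M. Huang, R. P. Malham\'e, and P. E. Caines.
Large population stochastic dynamic games: closed-loop McKean-Vlasov systems and the Nash certainty equivalence principle.
\emph{Commun. Inf. Syst.}, 6:221--252, 2006.

\bibitem[LSU68]{LSU}
O. A. Lady\v{z}enskaja, V. A. Solonnikov, and N. N. Ural'ceva.
\emph{Linear and Quasi-linear Equations of Parabolic Type}.
American Mathematical Society, 1968.

\bibitem[LL06]{LL1}
J.-M. Lasry and P.-L. Lions.
Jeux \`a champ moyen. II. Horizon fini et contr\^ole optimal.
\emph{C. R. Math. Acad. Sci. Paris}, 343:679--684, 2006.

\bibitem[LL07]{LL2}
J.-M. Lasry and P.-L. Lions.
Mean field games.
\emph{Jpn. J. Math.}, 2:229--260, 2007.

\bibitem[Lio12]{Lions}
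P.-L. Lions.
Lectures on mean-field games at the IMA, University of Minnesota, 2012, as reported in \cite{GPS}.

\bibitem[Lun95]{Lun}
A. Lunardi.
\emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}.
Birkh\"auser, 1995.

\bibitem[Por15]{Por}
A. Porretta.
Weak solutions to Fokker-Planck equations and mean field games.
\emph{Arch. Ration. Mech. Anal.}, 216:1--62, 2015.

\end{thebibliography}

\end{document}
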